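\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\ex}{ex}
\newcommand{\sh}{\partial}

\title{Kalai's Conjecture by Comparing Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be an $r$-uniform tight tree with $t$ edges, where $r\ge2$. We give a short proof that an $r$-uniform hypergraph $H$ with more than $(t-1)|\sh H|/r$ edges contains $T$, where $\sh H$ denotes the shadow of $H$. This is the shadow form of Kalai's Conjecture, proved by GPT-6 Astra and presented by Mubayi and Verstra\"ete, and it includes the Erd\H os--S\'os Conjecture.

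The proof weights the homomorphisms from $T$ to $H$ by products of geometric series and compares one coefficient. The tree is built one edge at a time in its given order. It is never split or rerooted, and no map between orderings of the vertices is needed.
\end{abstract}

\section{AI Declaration Statement}

The proof and the text of this paper were produced by the AI model Claude. They have not been refereed or formally verified. The theorem is due to GPT-6 Astra~\cite{MV}, and only the proof is offered as new. Its closest relative is the greedy embedding argument of Kuang, Mubayi and Wang~\cite{KMW}. Section~\ref{sec:earlier} explains what the two proofs share and gives the sources of the other ideas used.

\section{Introduction}

An \emph{$r$-graph} is a finite simple hypergraph whose edges all have $r$ vertices. We write $\ex(n,T)$ for the largest size of a $T$-free $r$-graph on $n$ vertices.

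Erd\H os and Gallai~\cite{EG} showed that average degree greater than $t-1$ forces a graph to contain a path with $t$ edges, and Erd\H os and S\'os~\cite{Erdos} conjectured that it forces every tree with $t$ edges. GPT-6 Astra proved this in 2026 by counting permutations of the vertex set; see Adamczewski and Bloom~\cite[Appendix B.4]{AB} and Wood~\cite{Wood}.

The hypergraph version concerns the following trees. A \emph{tight $r$-tree} is an $r$-graph without isolated vertices whose edges can be listed as $e_1,\ldots,e_t$ so that, for $2\le i\le t$,
\begin{equation}\label{eq:tree}
e_i=F_i\cup\{z_i\},\qquad z_i\notin e_1\cup\dots\cup e_{i-1},\qquad F_i\subset e_j\ \text{ for some } j<i.
\end{equation}
Kalai's 1984 question appears in Frankl and F\"uredi~\cite{FF}.

\begin{conjecture}[Kalai]\label{conj:kalai}
If $n\ge r\ge2$ and $T$ is a tight $r$-tree with $t$ edges, then
\[
\ex(n,T)\le\frac{t-1}{r}\binom{n}{r-1}.
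\]
\end{conjecture}

The bound is attained for infinitely many $n$. For $t\ge2$, take a Steiner system $S(r-1,t+r-2,n)$ from Keevash's theorem~\cite{Keevash} and place a complete $r$-graph on each block. A tight tree cannot leave its block, and a block is one vertex too small to hold $T$.

Before 2026 the conjecture was known for star-shaped trees~\cite{FF}. F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete settled it for trees with at most four edges and, asymptotically, for trees with a bounded trunk~\cite{FJKMVtrunk}. They also obtained bounds for tight paths~\cite{FJKMVpaths} by extending an argument of Perles on convex geometric graphs.

\subsection{Main Theorem}

The \emph{shadow} $\sh H$ of an $r$-graph $H$ consists of the $(r-1)$-sets that lie in an edge of $H$. We prove the main theorem of Mubayi and Verstra\"ete~\cite{MV}, which implies Conjecture~\ref{conj:kalai}.

\begin{theorem}\label{thm:main}
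Suppose that $n\ge r\ge2$ and $t\ge1$, and that $T$ is a tight $r$-tree with $t$ edges. If an $r$-graph $H$ on $n$ vertices contains no copy of $T$, then
\[
|E(H)|\;\le\;\frac{t-1}{r}\,|\sh H|\;\le\;\frac{t-1}{r}\binom{n}{r-1}.
\]
\end{theorem}

\subsection{Earlier proofs}\label{sec:earlier}

The proof in~\cite{MV} is an induction on rooted trees. A decomposition lemma either removes a leaf or splits the tree in two, and the two pieces are rejoined by an injection on permutations with a marked prefix. Riordan and Scott~\cite{RS} simplified this scheme for graphs, and Frederickson~\cite{Fred} simplified it for both graphs and hypergraphs.

Kuang, Mubayi and Wang~\cite{KMW} avoid the splitting, and also obtain the sharp lower bound on the number of copies of $T$. They embed $T$ greedily along a permutation and bound the number of attempts that fail at each step. For this they show that a tight tree can be rerooted at any edge, rearrange the blocks of the permutation to match the new root, and check that the rearrangement can be decoded.

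We estimate the same quantity. In the notation of Section~\ref{sec:proof}, the coefficient of $x_V$ in $Z^2W_i$ counts the attempts in~\cite{KMW}, with their parameter $\mathbf k=\mathbf 0$, that reach the $i$th edge. The simplification is in the bound on the failures. Since power series commute, the rerooting, the rearrangement and the decoding can all be dropped. What remains is the one-line identity~\eqref{eq:key} and the short induction in Lemma~\ref{lem:rooted}. We work with arbitrary homomorphisms throughout, and consider injectivity only when a coefficient is extracted at the end.

Two older ideas are also used. One is to run a random walk indexed by a tree and control the distribution of each of its vertices inductively, as in Mubayi and Verstra\"ete~\cite{MVcount}. The other is to detect embeddings as squarefree monomials, as in the algorithms of Koutis and Williams~\cite{KW}.

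\subsection{Organization}

Section~\ref{sec:proof} contains the whole proof and uses no outside result. We define the weights in Section~\ref{sec:defs}, prove two lemmas about them in Sections~\ref{sec:leaf} and~\ref{sec:rooted}, and deduce Theorem~\ref{thm:main} in Section~\ref{sec:finish}. The argument is no shorter for tight paths, so all tight trees are treated at once.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Roughly speaking, we give the vertices of $H$ positive weights with sum $s<1$ and grow a random homomorphic image of $T$. Each new vertex is drawn, in proportion to weight, from the possible images together with a stop symbol of weight $1-s$. Little mass is lost at each step, and we show that this remains true coefficient by coefficient when the weights are variables. The random process serves only as motivation.

\subsection{Definitions and notation}\label{sec:defs}

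Let $V=V(H)$. We use formal power series with integer coefficients in commuting variables $x_v$, $v\in V$, and write $f\le g$ if $g-f$ has no negative coefficient. Such inequalities can be added, and can be multiplied by any series that is $\ge0$. For $A\subseteq V$ put $x_A=\prod_{v\in A}x_v$.

For $B\in\sh H$, let $N(B)$ be the set of vertices $v$ with $B\cup\{v\}\in E(H)$. Define
\[
s=\sum_{v\in V}x_v,\qquad d_B=\sum_{v\in N(B)}x_v,\qquad
Z=\frac1{1-s},\qquad G_B=\frac1{1-(s-d_B)}.
\]
Both $s$ and $s-d_B$ are sums of variables, so the geometric series $Z$ and $G_B$ are $\ge0$. Multiplying $1-d_BG_B=(1-s)G_B$ by $Z$ gives
\begin{equation}\label{eq:key}
Z-Zd_BG_B=G_B\ge0.
\end{equation}

Fix an ordering of the edges of $T$ as in~\eqref{eq:tree}, and let $T_i$ be the tight tree with edges $e_1,\ldots,e_i$. A \emph{homomorphism} of $T_i$ is a map $\varphi:V(T_i)\to V$ that sends every edge onto an edge of $H$. It need not be injective, but it is injective on each edge, and so it sends members of $\sh T_i$ to members of $\sh H$. Its \emph{weight} is
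\[
w(\varphi)=\prod_{u\in V(T_i)}x_{\varphi(u)}\;\prod_{j=2}^{i}G_{\varphi(F_j)}\;\ge\;0.
\]
Let $W_i$ be the total weight of the homomorphisms of $T_i$. For a map $\alpha$ from a subset of $V(T_i)$ to $V$, let $W_i(\alpha)$ be the total weight of those that extend $\alpha$. Note that
\begin{equation}\label{eq:base}
W_1=r!\sum_{h\in E(H)}x_h.
\end{equation}

\subsection{Adding a leaf}\label{sec:leaf}

The first lemma computes the weight lost in one step.

\begin{lemma}\label{lem:leaf}
Let $2\le i\le t$. For every homomorphism $\varphi$ of $T_{i-1}$,
\begin{equation}\label{eq:leaf}
Z\,w(\varphi)-Z\,W_i(\varphi)=G_{\varphi(F_i)}\,w(\varphi).
\end{equation}
Consequently $ZW_i(\alpha)\le ZW_{i-1}(\alpha)$ for every map $\alpha$ from a subset of $V(T_{i-1})$ to $V$.
\end{lemma}

\begin{proof}
Put $B=\varphi(F_i)$. An extension of $\varphi$ to $T_i$ is given by a choice of image $v\in N(B)$ for $z_i$, and has weight $x_vG_Bw(\varphi)$. Hence $W_i(\varphi)=d_BG_Bw(\varphi)$, and~\eqref{eq:leaf} is~\eqref{eq:key} multiplied by $w(\varphi)$. The right side of~\eqref{eq:leaf} is $\ge0$, so summing over the $\varphi$ that extend $\alpha$ gives the second statement.
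\end{proof}

\subsection{Weights rooted at a shadow set}\label{sec:rooted}

The second lemma says that the weight never concentrates on a member of $\sh H$.

\begin{lemma}\label{lem:rooted}
Let $1\le i\le t$, let $F\in\sh T_i$ and $B\in\sh H$, and let $\beta:F\to B$ be a bijection. Then
\begin{equation}\label{eq:rooted}
Z\,G_B\,W_i(\beta)\le Z\,x_B.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $i$. If $F\not\subset e_i$, then $i\ge2$ and $F\in\sh T_{i-1}$, so Lemma~\ref{lem:leaf} and the induction hypothesis give
$ZG_BW_i(\beta)\le ZG_BW_{i-1}(\beta)\le Zx_B$.

Now let $F\subset e_i$. For $v\in N(B)$, extend $\beta$ to a bijection $\alpha_v:e_i\to B\cup\{v\}$. We claim that
\begin{equation}\label{eq:edge}
Z\,W_i(\alpha_v)\le Z\,x_vx_B.
\end{equation}
For $i=1$ the two sides are equal. For $i\ge2$, put $y=\alpha_v(z_i)$ and $A=\alpha_v(F_i)\in\sh H$, and let $\gamma:F_i\to A$ be the restriction of $\alpha_v$. The homomorphisms of $T_i$ extending $\alpha_v$ are exactly the homomorphisms of $T_{i-1}$ extending $\gamma$, with $z_i\mapsto y$ adjoined. Adjoining this vertex multiplies the weight by $x_yG_A$. Since $F_i\in\sh T_{i-1}$, the induction hypothesis gives
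\[
Z\,W_i(\alpha_v)=x_y\,Z\,G_A\,W_{i-1}(\gamma)\le Z\,x_yx_A.
\]
This is~\eqref{eq:edge}, because $A\cup\{y\}$ and $B\cup\{v\}$ are the same edge of $H$.

Finally, $W_i(\beta)=\sum_{v\in N(B)}W_i(\alpha_v)$. Summing~\eqref{eq:edge} over $v$, multiplying by $G_B$ and using~\eqref{eq:key}, we get
\[
Z\,G_B\,W_i(\beta)\le Z\,d_BG_B\,x_B\le Z\,x_B.\qedhere
\]
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $2\le i\le t$. Multiply~\eqref{eq:leaf} by $Z$ and sum over all homomorphisms $\varphi$ of $T_{i-1}$, grouped by their restriction $\beta$ to $F_i$. There are $(r-1)!$ bijections from $F_i$ to each $B\in\sh H$, so Lemma~\ref{lem:rooted} gives
\[
Z^2W_{i-1}-Z^2W_i=\sum_{B\in\sh H}\ \sum_{\beta:F_i\to B}Z\,G_B\,W_{i-1}(\beta)\le(r-1)!\sum_{B\in\sh H}Z\,x_B.
\]
Adding these $t-1$ inequalities and using~\eqref{eq:base}, we obtain
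\begin{equation}\label{eq:final}
r!\sum_{h\in E(H)}Z^2x_h\;\le\;Z^2W_t+(t-1)(r-1)!\sum_{B\in\sh H}Z\,x_B.
\end{equation}

We compare the coefficients of $x_V$ in~\eqref{eq:final}. As $H$ is $T$-free, every homomorphism of $T_t=T$ repeats a vertex, so its weight is divisible by some $x_v^2$. Thus $Z^2W_t$ contributes nothing. A product of $k$ distinct variables has coefficient $k!$ in $Z=\sum_k s^k$, and coefficient $(k+1)!$ in $Z^2=\sum_k(k+1)s^k$. Since $|V\setminus B|=n-r+1$ and $|V\setminus h|=n-r$, the coefficient of $x_V$ is $(n-r+1)!$ in each $Zx_B$ and in each $Z^2x_h$. Dividing by this number leaves
\[
r!\,|E(H)|\le(t-1)(r-1)!\,|\sh H|,
\]
which is the first inequality of the theorem. The second holds because $|\sh H|\le\binom n{r-1}$.
\end{proof}

\end{document}
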